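\documentclass[english]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\begin{document}

\title{\textbf{The stretched-light misconception about interferometric detectors in exact General Relativity: a sharp non-cancellation theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This letter has two purposes. The first is to relate, with no weak-field approximation, the output of a Michelson interferometer with freely falling mirrors to the synchronous gauge and to the gauge of the local observer.

The second is to answer, in exact General Relativity, the objection that the stretching of the light could cancel the stretching of the arms. Linear theory cannot answer it in general, because waves of magnetic parity about the beam-splitter give no first-order signal in any arm. We prove that the nonlinear vacuum equations, with any cosmological constant, destroy this cancellation. Wherever the $k$-th derivative of the Weyl tensor is nonzero at the beam-splitter, the fringes move, for generic times and orientations, at a rate at least of order $L^{2k+3}$ as the arm length $L$ tends to zero. The exponent is optimal for every $k$. In particular, an analytic vacuum space-time in which the fringes of all the interferometers sharing one beam-splitter stand still is locally Minkowski, de Sitter or anti-de Sitter space.
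\end{abstract}

Laser interferometers have been observing gravitational waves (GWs) since 2015 \cite{ligo}. Their working principle still meets an old objection: a GW stretches the light together with the arm, as the expansion of the Universe does, so the fringes ought to stand still. The accepted reply is to compute the output and to find that it is gauge independent and nonzero. The computation is made either in the Transverse-Traceless (TT) gauge, where free mirrors keep their coordinates, or in the gauge of the local observer, where they move under tidal forces.

In \cite{saulson} the objection was answered qualitatively, and in \cite{garfinkle,faraoni} by calculations for long waves. In \cite{rakhmanov} the two gauges were matched at all frequencies for normal incidence. Corda \cite{corda} extended the comparison to a linear plane wave of arbitrary direction and frequency. Since the resulting response function is in general nonzero, he concluded that redshift and mirror motion do not cancel. The linear response has since been written in an arbitrary gauge, or in terms of curvature \cite{koop,blaut,lee,karydas}. Beyond linear order, the optics of exact plane waves was worked out in \cite{harte}, and a gauge-invariant second-order strain was obtained in \cite{domenech}.

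These works compute the response to a given field. They leave open whether some field gives no response, however the arms are chosen. In linear theory such fields exist. Gair, Romano, Taylor and Mingarelli \cite{gair} showed that the curl (magnetic parity) modes about the beam-splitter, which are half of all modes, give no signal for any orientation or length of the arms. To see them at first order one needs a detector at another place \cite{romano}. A simple example is the standing TT wave
\begin{equation}
ds^{2}=-dT^{2}+d\rho^{2}+dz^{2}+\rho^{2}d\varphi^{2}+2\epsilon J_{1}(\omega\rho)\cos(\omega T)\,\rho\,d\varphi\,dz .
\label{cyl}
\end{equation}
It has $h_{ij}x^{i}x^{j}=0$, so no arm starting at the origin changes its round-trip time at order $\epsilon$. A general answer to the objection must therefore be nonlinear.

Here we give such an answer, with no assumption on the symmetry, polarization or amplitude of the field. The closest rigidity results that we know concern observational isotropy in cosmology and the radar method. They use several observables at one observer \cite{ellis}, or one observable at every observer of a congruence \cite{hasse,perlick}. We use one observable at one observer, in vacuum. Expanding observables around the observer is an idea that goes back to \cite{kristian}.

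We set $c=1$ and use the signature $(-+++)$. Space-time is smooth and four-dimensional, and light is treated by geometrical optics. The beam-splitter follows a timelike geodesic $\gamma$, whose proper time ranges over an open interval $J$. Near $\gamma$ the mirrors are at rest in a synchronous gauge,
\begin{equation}
ds^{2}=-dT^{2}+g_{ij}(T,\xi)\,d\xi^{i}d\xi^{j},
\label{sync}
\end{equation}
with $\gamma$ at $\xi=0$ and $T$ equal to proper time on $\gamma$. This is the exact counterpart of the TT gauge. It describes any cloud of free masses released from rest on a spacelike surface. The four-velocity of the mirrors is $U=-\nabla T$.

Let a photon leave the beam-splitter at time $u(p)$, bounce at a nearby event $p$, and come back at time $v(p)$. The ratio of the returned frequency to the emitted frequency is
\begin{equation}
Z(p)=\frac{U(u)}{U(v)} .
\label{Z}
\end{equation}
Denote by $p(\tau,L,n)$ the event with $u=\tau-L$ and $v=\tau+L$ on the ray launched in the unit direction $n$. The \emph{signal} of the interferometer with arms of length $L$ along $n$ and $n'$ is
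\begin{equation}
S(\tau,L;n,n')=Z(p(\tau,L,n))-Z(p(\tau,L,n')) .
\label{S}
\end{equation}
Multiplied by the laser frequency, this is the exact rate of change of the phase difference between the arms. It contains both the redshift and the motion of the mirrors, and it refers to no coordinates.

We fix the opening angle between the arms at any value in $(0,\pi)$, and call a pair $(n,n')$ with this angle an \emph{orientation}. The Weyl tensor is denoted by $C$.

\medskip
\noindent\textbf{Theorem.} \emph{Assume $R_{\mu\nu}=\Lambda g_{\mu\nu}$. Let $k\ge0$ be an integer and $\mathcal O$ a nonempty open set of orientations.}

\emph{(i) If $S=o(L^{2k+3})$ as $L\to0$, for every $\tau\in J$ and every $(n,n')\in\mathcal O$, then $C,\nabla C,\dots,\nabla^{k}C$ vanish along $\gamma$.}

\emph{(ii) If the signal vanishes for these times and orientations and all small $L$, and space-time is connected and analytic, then it has constant curvature.}

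\emph{(iii) The exponent in (i) is optimal. For every $k$ there are an analytic Ricci-flat space-time, a beam-splitter and a cloud of mirrors such that $\nabla^{k}C\neq0$ on $\gamma$ and $S=O(L^{2k+3})$ for all orientations.}
\medskip

Part (i) can be applied to every subinterval of $J$ and to every $\mathcal O$, and we shall see that $S$ is smooth up to $L=0$. Hence, if $\nabla^{k}C\neq0$ along $\gamma$, then on an open dense set of times and orientations $S$ is asymptotic to a nonzero multiple of $L^{p}$, for some $p\le2k+3$.

We begin by introducing the gauge of the local observer. This is the system of Fermi coordinates $(t,x)$ based on $\gamma$ \cite{manasse}, in which
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+O(r^{2}),\qquad g_{0i}x^{i}=0,\qquad g_{ij}x^{j}=x^{i},
\label{fermi}
\end{equation}
where $r=|x|$. With $x=rn$ and angles $\vartheta^{A}$ for $n$, the exact line element is
\begin{equation}
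ds^{2}=-N^{2}dt^{2}+dr^{2}+q_{AB}(d\vartheta^{A}+\beta^{A}dt)(d\vartheta^{B}+\beta^{B}dt).
\label{polar}
\end{equation}
Here $N=1+O(r^{2})$ and $\beta^{A}=O(r)$. For weak fields, $N-1$ is the gravitational potential of the local observer. We put
\[
e_{0}=N^{-1}(\partial_{t}-\beta^{A}\partial_{A}),\qquad e_{1}=\partial_{r}=\nabla r .
\]
The symbols $D$ and $D^{2}$ stand for the gradient and the Laplacian on the spheres of constant $t$ and $r$, and $\Delta$ for the flat Laplacian in $x$. A subscript $r$ denotes a derivative.

Call a function \emph{regular} if it is smooth in $(t,r,n)$ up to $r=0$. The notation $f=O(r^{m})$ means that $f/r^{m}$ is regular. For tensors it refers to Cartesian or orthonormal components. We write $f_{m}(t,n)$ for the coefficient of $r^{m}$ in the Taylor expansion of $f$. Let $I_{m}$ be the class of regular functions which are isotropic below order $m$, that is,
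\[
f=f^{0}(t,r)+O(r^{m}).
\]
Three elementary rules will be used.

\begin{itemize}
\item[(a)] $I_{m}$ is closed under sums, products and composition with smooth functions. If $N\in I_{m}$, then $e_{0}$ maps $I_{m}$ into itself.
\item[(b)] If $f\in I_{m}$ and $m\ge2$, then $f_{r}\in I_{m-1}$, $Df=O(r^{m-1})$ and $D^{2}f=O(r^{m-2})$.
\item[(c)] A regular $f$ belongs to $I_{m+1}$ if $r^{-2}(r^{2}f)_{r}\in I_{m}$. The same is true if $f_{r}\in I_{m}$ and $f_{0}$ is independent of $n$. Both statements follow by integrating from $r=0$.
\end{itemize}

The functions $u$ and $v$ are regular. Indeed, the Christoffel symbols are $O(r)$, so the null geodesic leaving $\gamma(s)$ in the direction $n$ has, at affine parameter $\lambda$, the polar coordinates
\[
\bigl(s+\lambda+O(\lambda^{3}),\ \lambda+O(\lambda^{3}),\ n+O(\lambda^{2})\bigr).
\]
This map of $(s,\lambda,n)$ is smooth and invertible up to $\lambda=0$. Thus $u=t-r+O(r^{3})$, and likewise $v=t+r+O(r^{3})$. It follows that $p(\tau,L,n)$ depends smoothly on its arguments, with polar coordinates $(\tau,L,n)+O(L^{2})$.

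We can now connect the two gauges with the signal. No field equation is needed for this. The synchronous time is a smooth function $T=t+O(r^{2})$ of the Fermi coordinates, and $g(\nabla T,\nabla T)=-1$ gives the exact relation
\begin{equation}
N=\frac{\partial_{t}T-\beta^{A}\partial_{A}T}{\sqrt{1+T_{r}^{2}+|DT|^{2}}} .
\label{NT}
\end{equation}
We claim that, for $m\ge2$,
\begin{equation}
T\in I_{m}\quad\Longrightarrow\quad
\left\{
\begin{array}{l}
N\in I_{m},\\[3pt]
S=2mL^{m-1}\,[\,T_{m}(\tau,n)-T_{m}(\tau,n')\,]+O(L^{m}).
\end{array}\right.
\label{link}
\end{equation}
Since $T_{r}/r\in I_{m-2}$, we have $T_{r}^{2}\in I_{m}$. Moreover $|DT|^{2}=O(r^{2m-2})$. Hence eq.~(\ref{NT}) gives $N\in I_{m}$.

The function $u$ obeys the eikonal equation
\[
u_{r}=-\sqrt{(e_{0}u)^{2}-|Du|^{2}} .
\]
If $u\in I_{j}$ with $2\le j\le m$, the right-hand side is in $I_{j}$, and so $u\in I_{j+1}$ by rule (c). Starting from $j=2$ we reach $u\in I_{m+1}$. In the same way $v\in I_{m+1}$.

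For any function $f$ one has
\[
U(f)=(e_{0}T)(e_{0}f)-T_{r}f_{r}-DT\cdot Df .
\]
For $f=u$ or $f=v$, the only anisotropic term below order $r^{m}$ comes from the term $mr^{m-1}T_{m}$ in $T_{r}$. It contributes $+mr^{m-1}T_{m}$ to $U(u)$ and $-mr^{m-1}T_{m}$ to $U(v)$. Both $U(u)$ and $U(v)$ are $1+O(r)$, so
\begin{equation}
Z=Z^{0}(t,r)+2mr^{m-1}T_{m}(t,n)+O(r^{m}).
\label{Zexp}
\end{equation}
Because $u,v\in I_{m+1}$, the coordinates $t$ and $r$ of $p(\tau,L,n)$ depend on $n$ only at order $L^{m+1}$. The term $Z^{0}$ therefore contributes $O(L^{m+1})$ to the difference (\ref{S}), and (\ref{link}) is proved.

As a check, take $m=2$ and a weak TT wave. Then $T_{2}=-\frac14\dot h_{ij}n^{i}n^{j}$, and (\ref{link}) gives the usual long-wave response $S=-L\dot h_{ij}(n^{i}n^{j}-n'^{i}n'^{j})$.

Since $T$ is smooth in $x$, each $T_{m}$ is a polynomial in $n$. The orientations form a connected analytic manifold. If $T_{m}(\tau,n)=T_{m}(\tau,n')$ on $\mathcal O$, the equality thus holds for all orientations. Any two directions can be joined by finitely many steps of the given opening angle, so $T_{m}$ is then independent of $n$. Applying (\ref{link}) successively for $m=2,\dots,M+1$, we obtain
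\begin{equation}
S=o(L^{M})\ \text{ on }J\times\mathcal O\quad\Longleftrightarrow\quad T\in I_{M+2}\quad\Longrightarrow\quad N\in I_{M+2}.
\label{equiv}
\end{equation}
In words, the fringes are at rest to a given order exactly when the synchronous time looks isotropic to the local observer to the corresponding order. When this happens, the potential is isotropic too.

Now we bring in the field equations. Let
\[
g_{\Lambda}=-\cos^{2}(\mu r)\,dt^{2}+dr^{2}+\mu^{-2}\sin^{2}(\mu r)\,d\Omega^{2},\qquad\mu^{2}=\Lambda/3,
\]
be the metric of constant curvature in Fermi coordinates, with the usual meaning for $\Lambda\le0$. We shall prove a statement of Birkhoff type, in which only one metric function is assumed isotropic. For $l\ge2$,
\begin{equation}
R_{\mu\nu}=\Lambda g_{\mu\nu}\ \text{ and }\ N\in I_{2l+1}\quad\Longrightarrow\quad g=g_{\Lambda}+O(r^{l+1}).
\label{birk}
\end{equation}
By (\ref{fermi}) and induction on $l$, we may assume
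\[
g=g_{\Lambda}+h+O(r^{l+1}),
\]
where the $h_{\mu\nu}$ are homogeneous polynomials of degree $l$ in $x$, with coefficients depending on $t$. We must show that $h=0$. Up to and including eq.~(\ref{key}) we use only the weaker hypothesis $N\in I_{2l}$.

We start with the part of the argument which is linear in $h$. It isolates the magnetic tidal multipole of the standard expansion around a worldline \cite{zhang}. Put $b_{i}=h_{0i}$. At degree $l-2$ in $x$, only terms with two spatial derivatives of $h$ enter the field equations. They give
\begin{equation}
\Delta h_{00}=0,\qquad\operatorname{curl}\operatorname{curl}b=0,\qquad\delta R_{ij}^{(3)}=-\tfrac12\partial_{i}\partial_{j}h_{00},
\label{lin}
\end{equation}
where $\delta R_{ij}^{(3)}$ is the linearized three-dimensional Ricci tensor of $h_{ij}$.

We have $N^{2}=\cos^{2}(\mu r)-h_{00}+O(r^{l+1})$ and $N\in I_{l+1}$, so $h_{00}$ is a multiple of $r^{l}$. Being harmonic, it vanishes.

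Then $\delta R_{ij}^{(3)}=0$. In three dimensions this makes the linearized Riemann tensor vanish, so $h_{ij}=\partial_{i}\xi_{j}+\partial_{j}\xi_{i}$ with $\xi$ homogeneous of degree $l+1$. The gauge condition $h_{ij}x^{j}=0$ reads $\partial_{i}(x\cdot\xi)+l\xi_{i}=0$. Contraction with $x^{i}$ gives $(2l+2)\,x\cdot\xi=0$, and hence $\xi=0$.

Finally, $\operatorname{curl}b$ is the gradient of a harmonic polynomial. Since $x\cdot b=0$, one has
\[
x\times\operatorname{curl}b=\nabla(x\cdot b)-b-(x\cdot\nabla)b=-(l+1)b .
\]
Altogether,
\begin{equation}
h_{00}=0,\qquad h_{ij}=0,\qquad b=x\times\nabla P,
\label{P}
\end{equation}
where $P$ is a real harmonic polynomial in $x$, homogeneous of degree $l$.

The linear equations put no further restriction on $P$. This is the blindness to curl modes found in \cite{gair}. The second fundamental form $K=\nabla e_{0}$ of the slices of constant $t$ is
\begin{equation}
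K_{ij}=-\sigma_{ij}+O(r^{l}),\qquad\sigma_{ij}=\tfrac12(\partial_{i}b_{j}+\partial_{j}b_{i}),
\label{K}
\end{equation}
and $\sigma$ has degree $l-1$.

To eliminate $P$ we must go to order $r^{2l-2}$ in the field equations. Higher multipoles and time derivatives appear at all the intermediate orders. We avoid computing them by using three exact identities.

The radial lines are geodesics, so $K(e_{1},e_{1})=0$. Let $A$ be the restriction of $K$ to the spheres, let $\zeta$ be the vector tangent to the spheres that is dual to $K(e_{1},\cdot)$, and put $\theta=\operatorname{tr}K=\operatorname{tr}A$. Let $X$ be the second fundamental form of the spheres in the direction $e_{1}$. Write $\operatorname{tr}X=2/r+y$, with $y$ regular, and let $\hat X$ be its trace-free part. By (\ref{P}) and (\ref{K}),
\begin{equation}
A,\ \zeta,\ \theta=O(r^{l-1}),\qquad\hat X=O(r^{l}).
\label{orders}
\end{equation}
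With $\nu=N_{r}/N$, and $w$ tangent to the spheres, the line element (\ref{polar}) gives
\[
\begin{array}{lll}
\nabla_{e_{0}}e_{0}=\nu e_{1}+D\ln N,\quad & \nabla_{e_{1}}e_{0}=\zeta,\quad & \nabla_{w}e_{0}=Aw+(\zeta\cdot w)e_{1},\\[3pt]
\nabla_{e_{0}}e_{1}=\nu e_{0}-\zeta, & \nabla_{e_{1}}e_{1}=0, & \nabla_{w}e_{1}=Xw+(\zeta\cdot w)e_{0}.
\end{array}
\]
In particular $\operatorname{div}e_{0}=\theta$ and $\operatorname{div}e_{1}=2/r+y+\nu$. The traces of the products of these endomorphisms are
\begin{gather*}
\operatorname{tr}(\nabla e_{1}\circ\nabla e_{1})=\nu^{2}+|X|^{2}-2|\zeta|^{2},\qquad
\operatorname{tr}(\nabla e_{0}\circ\nabla e_{0})=|K|^{2},\\
\operatorname{tr}(\nabla e_{0}\circ\nabla e_{1})=A\cdot X+\zeta\cdot D\ln N .
\end{gather*}
For any vector fields $V$ and $W$, the Ricci identity yields the Raychaudhuri-type formula
\[
\operatorname{div}(\nabla_{V}W)-V(\operatorname{div}W)=\operatorname{Ric}(V,W)+\operatorname{tr}(\nabla V\circ\nabla W).
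\]
We apply it to $(e_{1},e_{1})$, then to $(e_{0},e_{1})$ and $(e_{1},e_{0})$ added together, and then to $(e_{0},e_{0})$. The results are
\begin{align}
r^{-2}(r^{2}y)_{r}&=-\tfrac12y^{2}-|\hat X|^{2}+2|\zeta|^{2}-\frac{N_{rr}}{N}-\Lambda,\label{e11}\\
r^{-2}(r^{2}\theta)_{r}&=(\nu-y)\theta-e_{0}y-2A\cdot\hat X-2\zeta\cdot D\ln N,\label{e01}\\
|K|^{2}&=\frac{N_{rr}+(2/r+y)N_{r}+D^{2}N}{N}+\Lambda-e_{0}\theta .\label{e00}
\end{align}

By (\ref{orders}) and $N\in I_{2l}$, every term on the right of (\ref{e11}) other than $y^{2}$ belongs to $I_{2l-2}$. So, by rule (c), $y\in I_{j}$ with $j\le2l-2$ implies $y\in I_{j+1}$. Starting from $j=0$, we find $y\in I_{2l-1}$.

In (\ref{e01}) the quantities $\nu-y$, $e_{0}y$, $A\cdot\hat X$ and $\zeta\cdot D\ln N$ now all belong to $I_{2l-1}$. The same induction gives $\theta\in I_{2l-1}$.

In (\ref{e00}) the terms $yN_{r}$ and $e_{0}\theta$ are therefore isotropic through order $r^{2l-2}$. On the left, $|K|^{2}=|\sigma|^{2}+O(r^{2l-1})$. Comparing the terms of order $r^{2l-2}$, we arrive at
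\begin{equation}
\Delta\bigl(r^{2l}N_{2l}\bigr)=|\sigma|^{2}+c(t)\,r^{2l-2}
\label{key}
\end{equation}
for some function $c(t)$. Thus the squared shear of the hidden wave is a source for the potential of the local observer.

Under the full hypothesis of (\ref{birk}), $N_{2l}$ is independent of $n$. Then (\ref{key}) forces $|\sigma|^{2}$ to be constant on the unit sphere. We show next that this is impossible unless $P=0$.

Let $\Pi_{ij}=\partial_{i}\partial_{j}P$. At the point $x=(0,0,r)$, eqs.~(\ref{P}) and (\ref{K}) give
\begin{gather*}
\sigma_{22}=-\sigma_{11}=r\Pi_{12},\qquad\sigma_{12}=\tfrac r2(\Pi_{11}-\Pi_{22}),\\
\sigma_{13}=-\tfrac r2\Pi_{23},\qquad\sigma_{23}=\tfrac r2\Pi_{13},\qquad\sigma_{33}=0 .
\end{gather*}
Using $\operatorname{tr}\Pi=0$ and rotational covariance, we get at every point
\begin{equation}
|\sigma|^{2}=r^{2}|\Pi|^{2}-\tfrac32|\Pi x|^{2}.
\label{sig}
\end{equation}
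Put $F=|\nabla P|^{2}$. Then $\Delta F=2|\Pi|^{2}$, and $\Pi x=(l-1)\nabla P$ by homogeneity. Expand $F=r^{2l-2}\sum_{j}F^{[j]}(n)$, where $F^{[j]}$ is a spherical harmonic of degree $j$. On the $j$-th term the operator $r^{2}\Delta$ acts as multiplication by $(2l-2)(2l-1)-j(j+1)$. Hence (\ref{sig}) becomes
\begin{equation}
|\sigma|^{2}=\tfrac12\,r^{2l-2}\sum_{j}\bigl[\,l^{2}-1-j(j+1)\,\bigr]F^{[j]}(n).
\label{mult}
\end{equation}
For $l\ge2$ one has
\[
(l-1)l<l^{2}-1<l(l+1),
\]
so none of the brackets in (\ref{mult}) vanishes. If $|\sigma|^{2}$ is constant on the unit sphere, the same must be true of $F$.

This is the equation for Cartan--M\"unzner polynomials \cite{munzner}, and in three variables it can be treated directly. The restriction $Y$ of $P$ to the unit sphere satisfies
\[
|dY|^{2}+l^{2}Y^{2}=\text{const}.
\]
Suppose that $Y$ is not identically zero, and take a point where $|Y|$ is largest. There $dY=0$ and $Y\neq0$. Differentiating the last equation twice at this point, we find for the Hessian $Y_{AB}$ on the sphere
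\[
Y_{AC}Y^{C}{}_{B}+l^{2}\,Y\,Y_{AB}=0 .
\]
Each of the two eigenvalues of $Y_{AB}$ is therefore $0$ or $-l^{2}Y$. Their sum is $-l(l+1)Y$, because $Y$ is a spherical harmonic of degree $l$. So $l(l+1)$ must be $0$, $l^{2}$ or $2l^{2}$, which is false for $l\ge2$. We conclude that $P=0$ at each time. Hence $h=0$, and (\ref{birk}) is proved.

Part (i) of the Theorem follows. By (\ref{equiv}), its hypothesis gives $N\in I_{2k+5}$. Taking $l=k+2$ in (\ref{birk}), we obtain $g=g_{\Lambda}+O(r^{k+3})$. Therefore $C=O(r^{k+1})$, which is the assertion. For part (ii), we apply (i) for every $k$. An analytic Weyl tensor which vanishes at a point with all its derivatives vanishes on the connected space-time, and an Einstein metric with $C=0$ has constant curvature.

Let us turn to part (iii). For any smooth $b=O(r^{2})$ with $x\cdot b=0$, consider the metric
\begin{equation}
g'=-dt^{2}+|dx+b\,dt|^{2}.
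\label{gprime}
\end{equation}
It has the form (\ref{polar}) with $N=1$. One may take $T=t$, and then $u=t-r$, $v=t+r$ and $Z=1$ exactly. The mirrors slide on spheres around the beam-splitter, and no arm of any length registers anything, although $g'$ is in general curved. Note that this makes the field equations indispensable in the Theorem.

To obtain vacuum metrics close to (\ref{gprime}), we use the solutions of Papapetrou \cite{papapetrou}. Let $\chi(\rho,z)$ be any axisymmetric harmonic function on Euclidean space. Then
\begin{equation}
g=-f\,(dt+a\,d\varphi)^{2}+f^{-1}\bigl[e^{2\kappa}(d\rho^{2}+dz^{2})+\rho^{2}d\varphi^{2}\bigr]
\label{pap}
\end{equation}
is Ricci-flat if
\begin{gather*}
f=\frac1{\cosh2\chi},\qquad a_{\rho}=2\rho\chi_{z},\qquad a_{z}=-2\rho\chi_{\rho},\\
\kappa_{\rho}=\rho(\chi_{\rho}^{2}-\chi_{z}^{2}),\qquad\kappa_{z}=2\rho\chi_{\rho}\chi_{z}.
\end{gather*}
Take for $\chi$ a nonzero axisymmetric harmonic polynomial, homogeneous of degree $l=k+2$. Euler's relation gives the solutions
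\[
a=\frac{2\rho\,(\rho\chi_{z}-z\chi_{\rho})}{l+1},\qquad
\kappa=\frac{\rho^{2}(\chi_{\rho}^{2}-\chi_{z}^{2})+2\rho z\chi_{\rho}\chi_{z}}{2l}.
\]
Both are polynomials in $\rho^{2}$ and $z$ divisible by $\rho^{2}$, so (\ref{pap}) is analytic in Cartesian coordinates near $x=0$. Moreover $f-1$ and $\kappa$ are $O(r^{2l})$, and
\[
-a\,d\varphi=b\cdot dx,\qquad b=\frac{2}{l+1}\,x\times\nabla\chi .
\]
Thus $g=g'+O(r^{2l})$ with this $b$.

We place the beam-splitter on the geodesic $x=0$. The leading term of the curvature has degree $l-2$, and its magnetic part is a nonzero multiple of $\partial_{i}\partial_{j}\chi$. Hence $\nabla^{k}C\neq0$ on $\gamma$. The Christoffel symbols of $g$ and $g'$ differ by $O(r^{2l-1})$, so the Fermi coordinates of $g$ differ from $(t,x)$ by $O(r^{2l+1})$. It follows that $N=1+O(r^{2l})$.

Release the mirrors from rest on the Fermi slice $t=0$, so that $T=0$ there. Write $r^{2}T_{2}=\frac12\Theta_{ij}x^{i}x^{j}$. Eq.~(\ref{NT}) at order $r^{2}$ gives $\dot\Theta=\Theta^{2}$, and so $\Theta=0$. At the orders $3\le m<2l$ it gives, successively, $\partial_{t}T_{m}=0$. Therefore $T=t+O(r^{2l})$, and (\ref{link}) yields $S=O(L^{2l-1})=O(L^{2k+3})$. This completes the proof of the Theorem.

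In the lowest case the signal which cannot be removed can be written down explicitly. Suppose that a vacuum field is as well hidden as part (i) allows for $k=0$, so that $S=O(L^{3})$. By (\ref{equiv}) and (\ref{link}), $T$ and $N$ belong to $I_{4}$, and
\[
S=L^{3}\,[\,s(\tau,n)-s(\tau,n')\,]+O(L^{4}),\qquad s=8T_{4}.
\]
Let $B_{ij}$ be the magnetic part of the Weyl tensor on $\gamma$. The Fermi expansion $g_{0i}=-\frac23R_{0jik}x^{j}x^{k}+O(r^{3})$ \cite{manasse} gives $P=\pm\frac13B_{ij}x^{i}x^{j}$, the sign depending on conventions. Then, by (\ref{sig}),
\[
|\sigma|^{2}=r^{2}\Bigl(\tfrac29|B|^{2}-\tfrac23\,\mathcal B_{ij}n^{i}n^{j}\Bigr),\qquad
\mathcal B_{ij}=B_{ik}B_{kj}-\tfrac13|B|^{2}\delta_{ij}.
\]
For a spherical harmonic $Y$ of degree two, $\Delta(r^{4}Y)=14r^{2}Y$. So (\ref{key}) shows that the quadrupole part of $N_{4}$ is $-\frac1{21}\mathcal B_{ij}n^{i}n^{j}$.

Let $H(t)=-2T_{2}$ be the expansion rate of the cloud of mirrors at the beam-splitter. At order $r^{4}$, eq.~(\ref{NT}) states that $N_{4}-\partial_{t}T_{4}-4HT_{4}$ is independent of $n$. The quadrupole part $Q_{ij}n^{i}n^{j}$ of $s$ therefore obeys
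\begin{equation}
\dot Q_{ij}+4HQ_{ij}=-\frac{8}{21}\Bigl(B_{ik}B_{kj}-\frac13|B|^{2}\delta_{ij}\Bigr).
\label{Q}
\end{equation}
A traceless symmetric $3\times3$ matrix satisfies $\operatorname{tr}B^{4}=\frac12|B|^{4}$. Hence the right-hand side of (\ref{Q}) has norm $8|B|^{2}/(21\sqrt6)$, whatever the polarization. No other multipole of the field enters (\ref{Q}), so none can be tuned to cancel this term.

\subsubsection*{Conclusions}

We have connected the exact output of a Michelson interferometer with the synchronous gauge and with the gauge of the local observer. Order by order in the arm length, the fringes stand still precisely when the synchronous time is isotropic in Fermi coordinates.

This connection gives a nonlinear answer to the stretched-light objection. The cancellation that the objection imagines does occur in curved metrics such as (\ref{gprime}), and for all the magnetic-parity waves of linear theory. In an exact vacuum solution it fails whenever the Weyl tensor, or one of its derivatives, is nonzero at the beam-splitter. It fails no later than at order $L^{2k+3}$, and this order is attained. Among analytic vacuum fields, the cosmological analogy can only hold for constant curvature, where it does hold for an isotropic cloud of mirrors.

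The scope of the result should be kept in mind. It concerns a family of interferometers, with an open set of orientations and arbitrarily short arms. A single instrument still has blind directions, and we make no claim that the term (\ref{Q}) is measurable at present. The cloud of mirrors is assumed free of vorticity, as it is in the TT gauge. For a smooth metric which is not analytic, we have proved that a vanishing signal makes the Weyl tensor vanish to infinite order along the beam-splitter. We have not proved that it then vanishes in a whole neighbourhood. Finally, the dimension matters: in five dimensions, the product of a time axis with the Eguchi--Hanson space \cite{eguchi} is a curved vacuum solution in which static mirrors give $Z=1$.

\end{document}
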